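\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newcommand{\ep}{\epsilon}
\newcommand{\zb}{\bar z}
\newcommand{\Li}{{\rm Li}_2}

\title{Near-side photon-hadron correlations at RHIC and the LHC\\ at NLO+NLL}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the near-side peak of photon-hadron correlations in hadron collisions at
next-to-leading order and resum the logarithms of the opening angle to next-to-leading
accuracy. Existing predictions, including those of POWHEG, describe this peak only at
leading order. Our result is differential in the angle and in both transverse momenta.
One closed formula covers all photonic and QCD channels. As a check, it reproduces the
two-loop timelike photon splitting functions.
\end{abstract}

\section{Introduction}

A prompt photon leaves a heavy-ion collision without rescattering and thus provides a
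reference for the hadrons produced with it. Medium effects can only be identified,
however, if the correlation in the vacuum is under control. In Refs.\
\cite{Klasen,Jezo} it was predicted by matching a next-to-leading order (NLO)
calculation to parton showers (PS) with POWHEG. Higher orders were found to matter on
the away side, at azimuthal separations $\Delta\phi\approx\pi$, and even more on the
near side, $\Delta\phi\approx0$, where they produce the rise seen by PHENIX
\cite{PHENIX}. The near-side peak consists of photons radiated by an outgoing parton.
It measures the bremsstrahlung component of the photon yield and is the baseline for
medium-induced photon emission.

Away-side correlations of vector bosons and jets have since been resummed to
next-to-next-to-leading logarithmic accuracy \cite{WTA}, and one order further with
energy weights \cite{TEEC}. Isolated photons with jets are known at NNLO \cite{NNLO},
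and photons inside jets at NLO after integration over their angle \cite{KMV}. To our
knowledge, the near-side photon-hadron correlation has not advanced. It begins with the
real-emission term of order $\alpha\alpha_s^2$, so that NLO+PS describes it at leading
order (LO), improved by a leading-logarithmic shower.

More is known for two hadrons. The leading terms follow from the jet calculus
\cite{KUV,ZM}. Correlators with general energy weights have been factorised with
one-loop jet functions \cite{GLM}, and angle-integrated multi-hadron fragmentation
functions can be evolved at two loops \cite{Track}. Together, these results determine
moments of the purely hadronic kernels derived below. For a parent quark, those kernels
must also be contained in the small-angle limit of the ${\cal O}(\alpha_s^2)$ angular
distribution in $e^+e^-$ annihilation \cite{Dihadron}. Related integrals of
triple-collinear splitting functions appear in Ref.\ \cite{DE}, and the spacelike
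analogue of our calculation is that of Ref.\ \cite{DPD}.

Here we obtain the near-side photon-hadron correlation at NLO, i.e.\ at order
$\alpha\alpha_s^3$, with next-to-leading logarithmic (NLL) resummation. In Sec.\
\ref{sec:2} we state and derive the kernels for all channels. In Sec.\ \ref{sec:3} we
write out and test the photonic ones and give the azimuthal distribution for RHIC.
Isolated photons and jets at the LHC are treated in Sec.\ \ref{sec:4}, and Sec.\
\ref{sec:5} contains our conclusions.

\section{Two-particle correlations at small angles}
\label{sec:2}

Let $p_\gamma$ and $p_h$ be the transverse momenta of the photon and the hadron, and
let $\theta^2=\Delta\eta^2+\Delta\phi^2$. We work at fixed $p_h/p_\gamma$ in the range
$\Lambda_{\rm QCD}/p_{\gamma,h}\ll\theta\ll1$. The $1/\theta^2$ singularity arises only
when both particles descend from one parton $a$, of transverse momentum $p$, while the
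rest of the event is summed inclusively. Timelike collinear factorisation
\cite{Fact,DMZ}, which we take as input, then gives
\begin{align}
 G(\theta)\equiv\frac{\theta^2\,d\sigma}{dp_\gamma\,dp_h\,d\eta\,d\theta^2}
 =\sum_{a,b,c}&\int\frac{dp}{p^2}\,\sigma_a(p,\eta;\mu)
 \int\frac{dz_1}{z_1}\frac{dz_2}{z_2}\,K_{a\to bc}(z_1,z_2)\nonumber\\
 &\times D_{\gamma/b}\Big(\frac{p_\gamma}{z_1p};\mu\Big)\,
 D_{h/c}\Big(\frac{p_h}{z_2p};\mu\Big),
 \label{eq:fact}
\end{align}
up to powers of $\theta$ and $\Lambda_{\rm QCD}/(\theta p_{\gamma,h})$. Here
$\sigma_a=d\hat\sigma_a/dp\,d\eta$ is the $\overline{\rm MS}$ cross section of
single-inclusive production, including the parton densities. It is known at NLO
\cite{Incl}. The $D$ are fragmentation functions, and $b$ also runs over the photon,
with $D_{\gamma/\gamma}(\xi)=\delta(1-\xi)$.

We write $\zb=1-z$, $z_3=1-z_1-z_2$ and $a_s=\alpha_s/2\pi$. We set $a_b=\alpha/2\pi$
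for $b=\gamma$ and $a_b=a_s$ otherwise. The kernel is
\begin{equation}
 K_{a\to bc}=a_b\big[P_{a\to bc}\,\delta(z_3)+a_sK^{(1)}_{a\to bc}+\dots\big].
\end{equation}
In $4-2\ep$ dimensions, the spin-averaged splitting functions are
$P(\ep)=P-\ep P'+{\cal O}(\ep^2)$. With $f(z)=(1+\zb^2)/z$, $w(z)=z^2+\zb^2$ and $z$
the fraction of the first daughter, they read
\begin{equation}
\begin{array}{c|cccc}
 & q\to\gamma q & q\to gq & g\to q\bar q & g\to gg\\ \hline
 P & e_q^2f(z) & C_Ff(z) & T_Rw(z) & 2C_A(z/\zb+\zb/z+z\zb)\\
 P' & e_q^2z & C_Fz & 2T_Rz\zb & 0
\end{array}
\end{equation}
No symmetry factors occur, since $K$ counts ordered pairs.

\medskip\noindent{\em Resummation.}
Eq.\ (\ref{eq:fact}) is independent of $\mu$, and $K$ has no large logarithms at
$\mu_\theta\sim\theta p_\gamma$. We therefore evaluate it at that scale and evolve
$\sigma_a$ down from $\mu_H\sim p_\gamma$. For
$\sigma_a(p)=\int\frac{dn}{2\pi i}\,p^{-n}\tilde\sigma_a(n)$, this gives
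\begin{equation}
 \tilde\sigma(n;\mu_\theta)={\rm P}\exp\bigg\{\int_{\mu_\theta^2}^{\mu_H^2}
 \frac{d\mu^2}{\mu^2}\Big[a_s\tilde P^{(0)}(n)+a_s^2\tilde P^{(1)}(n)\Big]\bigg\}\,
 \tilde\sigma(n;\mu_H).
 \label{eq:resum}
\end{equation}
Here $\tilde P_{ab}(n)=\int_0^1dz\,z^{n-1}P_{ab}(z)$ is the matrix of timelike
evolution kernels for $b\to a$ \cite{CFP}, and lower scales stand to the left. With
$\sigma_a$, $D$ and $K$ at NLO, Eqs.\ (\ref{eq:fact}) and (\ref{eq:resum}) contain all
terms $\alpha_s^m\ln^m\theta$ and $\alpha_s^{m+1}\ln^m\theta$ in $G$ relative to LO.
The missing ingredient is $K^{(1)}$.

\medskip\noindent{\em Result.}
We label $b$ and $c$ by 1 and 2, and an unobserved parton by 3. Let $(i,j,k)$ be any
permutation of $(1,2,3)$, and define
\[
 s_{ij}=z_iz_j\theta_{ij}^2p^2,\qquad S=s_{12}+s_{13}+s_{23},\qquad
 t_{ij,k}=\frac{2(z_is_{jk}-z_js_{ik})+(z_i-z_j)s_{ij}}{\zb_k}.
\]
The spin-averaged tree-level splitting functions ${\cal P}$ for $a\to123$ are given in
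Eqs.\ (29)--(34) and (40)--(42) of Ref.\ \cite{CG}. The photonic ones are their Abelian
parts. In every channel, ${\cal P}/S^2$ is a linear combination of the five structures
\begin{equation}
 \frac1{S^2},\qquad \frac{s_{ik}}{s_{ij}S^2},\qquad \frac{t_{ij,k}^2}{s_{ij}^2S^2},
 \qquad \frac1{s_{ij}S},\qquad \frac{z_k}{s_{ik}s_{jk}},
 \label{eq:struct}
\end{equation}
with coefficients that depend only on the $z_i$ and $\ep$. At $\ep=0$, let $E_k$ be the
coefficient of the last structure. Let $\rho$ be the rational function obtained when
the five structures are replaced by
\begin{equation}
 1,\qquad \frac{z_jz_k-z_i}{\zb_k^2},\qquad
 \frac{(z_i-z_j)^2(1+z_k)^2-8z_1z_2z_3}{\zb_k^4},\qquad 0,\qquad 0.
\end{equation}
Finally, consider an outer splitting $a\to k+(ij)$ followed by an inner splitting
$(ij)\to i+j$, and set
\begin{equation}
 R_k=\frac{P_{\rm out}P_{\rm in}}{\zb_k},\qquad
 R_k^{\rm in}=\frac{P_{\rm out}P'_{\rm in}}{\zb_k},\qquad
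 R_k^{\rm out}=\frac{P'_{\rm out}P_{\rm in}}{\zb_k}.
\end{equation}
All three vanish if no such sequence exists.

Our main result is
\begin{equation}
 K^{(1)}_{a\to bc}=\lim_{z_0\to0}\Big[\Theta(z_3-z_0)\sum F+\delta(z_3)\,V\Big],
 \label{eq:main}
\end{equation}
where the sum runs over the flavour of parton 3, and
\begin{align}
 F&=(R_1+R_2-R_3)\,L-2\sum_{k=1}^3E_k\ln\frac{\zb_i\zb_j}{z_k}+\rho
 +R_1^{\rm in}+R_2^{\rm in}-R_3^{\rm out},\label{eq:F}\\
 V&=P_{a\to bc}\bigg\{\frac{C_{12}}2\Big[\ln^2\frac{z_0^2\theta^2p^2}{\mu^2}-L_s^2+\pi^2\Big]
 -\hat\gamma L_s\nonumber\\
 &\hspace{2cm}+\sum_{i=1,2}B_i\Big[\Li\Big(1-\frac1{z_i}\Big)-L_s\ln z_i\Big]\bigg\}+v.
 \label{eq:V}
\end{align}
The logarithms are $L=\ln(z_1z_2z_3\theta^2p^2/\mu^2)$ and
$L_s=\ln(z_1z_2\theta^2p^2/\mu^2)$. In terms of the Casimirs, with $C_\gamma=0$, we
have $C_{12}=C_1+C_2-C_a$ and $B_i=2C_i-C_{12}$. The constant $\hat\gamma$ equals
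$\frac{11}3C_A-\frac43T_Rn_f-3C_F$ for $g\to q\bar q$ and vanishes otherwise. The
remainders are
\begin{align}
 v_{q\to\gamma q}&=-e_q^2C_F,& v_{g\to gg}&=\tfrac13C_A(C_A-n_f),\nonumber\\
 v_{q\to gq}&=C_F(C_A-C_F),& v_{g\to q\bar q}&=\big(\tfrac{76}9C_A-8C_F-\tfrac{20}9T_Rn_f\big)T_Rw(z_1).
\end{align}
If $a\to bc$ is not a LO splitting, then $V=0$. We now derive Eqs.\
(\ref{eq:main})--(\ref{eq:V}).

\medskip\noindent{\em Real emission.}
Each parton has a direction $\vec\theta_i$ in $2-2\ep$ dimensions. Relative to the
parent, the three-particle phase space is
\[
 d\Phi_3=\frac{p^{4-4\ep}(z_1z_2z_3)^{1-2\ep}}{4(2\pi)^{6-4\ep}}\,
 dz_1\,dz_2\,d^{2-2\ep}\theta_{12}\,d^{2-2\ep}\theta_3 .
\]
It is weighted with $(4\pi)^4a_ba_s\,{\cal P}/S^2$, times the usual scale factors. From
all contributions we remove the common factor
$a_b(\mu^2/\theta^2p^2)^\ep e^{\ep\gamma_E}/\Gamma(1-\ep)$, and from the NLO terms also
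$a_s$. The LO term is then $(z_1z_2)^{-2\ep}P(\ep)\delta(z_3)$, and the real term is
\begin{equation}
 \Big(\frac{\mu^2}{\theta^2p^2}\Big)^\ep(z_1z_2z_3)^{-2\ep}
 \Big\langle\frac{\cal P}{S^2}\Big\rangle,\qquad
 \langle X\rangle=z_1z_2z_3\int[d\theta_3]\,X\Big|_{p=\theta_{12}=1},
 \label{eq:real}
\end{equation}
with $[d\theta]=e^{\ep\gamma_E}d^{2-2\ep}\theta/\pi^{1-\ep}$.

A term whose only two-particle pole is $s_{ij}$ is best integrated at fixed
$\theta_{ij}$. The expression $d^{2-2\ep}\theta_{12}\,d^{2-2\ep}\theta_3\,X$ becomes
scale invariant when multiplied by $\theta_{12}^{4\ep}$. We may therefore set
$\theta_{ij}=1$ and integrate over $\vec\theta_k$, provided that we include this
weight. With $\vec e=\vec\theta_i-\vec\theta_j$ and
$\vec y=\vec\theta_k-(z_i\vec\theta_i+z_j\vec\theta_j)/\zb_k$, one has
$s_{ij}=z_iz_j$ and
\begin{align}
 S&=z_k\zb_k\,(y^2+M_k^2),\qquad M_k^2=\frac{z_iz_j}{z_k\zb_k^2},\qquad
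 s_{ik}=z_iz_k\Big(\vec y-\frac{z_j}{\zb_k}\vec e\Big)^2,\nonumber\\
 t_{ij,k}&=\frac{z_iz_j}{\zb_k}\Big[4z_k\,\vec y\cdot\vec e+\frac{(z_i-z_j)(1+z_k)}{\zb_k}\Big].
\end{align}
For $k=3$ the weight is one. Up to ${\cal O}(\ep)$, the only integrals needed are
\[
 \int\frac{[dy]}{y^2+M^2}=\frac1\ep-\ln M^2,\qquad
 \int\frac{[dy]}{(y^2+M^2)^2}=\frac1{M^2}.
\]
For $k=1,2$ the weight matters only in the divergent tail $y>Y$, where it equals
$(y^2)^{2\ep}$. There it turns $1/\ep-\ln Y^2$ into $-1/\ep-\ln Y^2$. It thus reverses
the pole and leaves the finite part unchanged.

Setting $\ell_k=-\ln M_k^2$, $\kappa_{1,2}=-1$, $\kappa_3=1$ and
$\lambda_k=\ell_k+\kappa_k/\ep$, we find up to ${\cal O}(\ep)$
\begin{gather}
 \Big\langle\frac1{S^2}\Big\rangle=1,\qquad
 \Big\langle\frac1{s_{ij}S}\Big\rangle=\frac{\lambda_k}{\zb_k},\qquad
 \Big\langle\frac{s_{ik}}{s_{ij}S^2}\Big\rangle=\frac{z_i(\lambda_k-1)+z_jz_k}{\zb_k^2},\nonumber\\
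 \Big\langle\frac{t_{ij,k}^2}{s_{ij}^2S^2}\Big\rangle=\frac1{\zb_k^4}
 \Big[\frac{8z_1z_2z_3(\lambda_k-1)}{1-\ep}+(z_i-z_j)^2(1+z_k)^2\Big].
\end{gather}
The last structure in Eq.\ (\ref{eq:struct}) is scaleless for $k=1,2$. For $k=3$ it
gives
\begin{equation}
 \int\frac{[d\theta_3]}{\theta_{13}^2\theta_{23}^2}
 =\frac{e^{\ep\gamma_E}\Gamma(1+\ep)\Gamma^2(-\ep)}{\Gamma(-2\ep)}
 =-\frac2\ep+\frac{\pi^2}6\ep+\dots
 \label{eq:bubble}
\end{equation}
In all three cases it is therefore $(\kappa_i+\kappa_j)/\ep+{\cal O}(\ep)$.

The total coefficient of $\kappa_k/\ep$ is the azimuthally averaged residue at
$s_{ij}\to0$. By collinear factorisation, it is the product
$P_{\rm out}(\ep)P_{\rm in}(\ep)/\zb_k$. The $\ep$-dependence of ${\cal P}$ is thus not
needed separately. The two structures with coefficients $E_i$ and $E_j$ contribute to
this residue, but not to the logarithm $\ell_k$. Hence
\begin{equation}
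 \Big\langle\frac{\cal P}{S^2}\Big\rangle=\sum_k\Big[\kappa_k
 \Big(\frac{R_k}\ep-R_k^{\rm in}-R_k^{\rm out}\Big)+(R_k-E_i-E_j)\,\ell_k\Big]+\rho.
 \label{eq:sum}
\end{equation}

\medskip\noindent{\em Counterterms.}
The $\overline{\rm MS}$ subtractions convolve the $(4-2\ep)$-dimensional LO term with
four-dimensional splitting functions. For the fragmentation of the daughters
($k=1,2$) and for the parent, they are respectively
\begin{equation}
 \frac{(z_k\zb_k)^{-2\ep}}\ep\,\big(R_k-\ep R_k^{\rm out}\big),\qquad
 -\frac{(z_1z_2/\zb_3)^{-2\ep}}\ep\,\big(R_3-\ep R_3^{\rm in}\big).
 \label{eq:ct}
\end{equation}
They cancel the poles in Eq.\ (\ref{eq:real}). The remaining terms with $R_k$ are
\begin{align*}
 R_k\Big[\ln\frac{\theta^2p^2}{\mu^2}+2\ln\frac{z_iz_j}{\zb_k}+\ell_k\Big]+R_k^{\rm in}
 &=R_kL+R_k^{\rm in}\qquad(k=1,2),\\
 -R_3\Big[\ln\frac{\theta^2p^2}{\mu^2}+2\ln(z_3\zb_3)-\ell_3\Big]-R_3^{\rm out}
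 &=-R_3L-R_3^{\rm out}.
\end{align*}
Since $\ell_i+\ell_j=2\ln(\zb_i\zb_j/z_k)$, this establishes Eq.\ (\ref{eq:F}).

\medskip\noindent{\em Soft and virtual terms.}
Only a gluon is singular for $z_3\to0$. For any $\ep$, the eikonal limit gives
$E_3\to C_{12}P/z_3$ and $R_1+R_2-R_3\to2C_{12}P/z_3$. By Eq.\ (\ref{eq:sum}), the
$1/z_3$ part of the coefficient of $\ell_3$ then equals the sum of those of $\ell_1$
and $\ell_2$. The single-pole structures therefore occur in the combinations
\[
 \frac1{s_{12}S}+\frac{z_i}{s_{i3}S}\ \longrightarrow\ \frac{z_i}{s_{12}s_{i3}}
 \qquad(i=1,2).
\]
This limit holds at all angles, including $\theta_3^2\sim1/z_3$, and the result is
scaleless. Only Eq.\ (\ref{eq:bubble}) survives. Its integral over $z_3<z_0$ multiplies
the LO term by
\begin{equation}
 C_{12}\Big(\frac1{\ep^2}-\frac{\pi^2}{12}\Big)\Big(\frac{\mu^2}{z_0^2\theta^2p^2}\Big)^\ep.
 \label{eq:soft}
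\end{equation}
The endpoints of the three counterterms, together with the renormalisation of
$\alpha_s$ when $b\neq\gamma$, multiply it by
\begin{equation}
 \frac1\ep\big[2C_{12}\ln z_0-2C_1\ln z_1-2C_2\ln z_2-\hat\gamma\big].
 \label{eq:end}
\end{equation}
The unrenormalised one-loop splitting functions are taken from Ref.\ \cite{OneLoop},
with $C_A\to0$ for the photon. Expanded in $\ep$, they add the term $v$ and multiply
the LO term by
\begin{equation}
 \Big(1-\frac{7\pi^2}{12}\ep^2\Big)e^{-\ep L_s}\bigg\{-\frac{C_{12}}{\ep^2}+\frac{\hat\gamma}\ep
 +\sum_{i=1,2}B_i\Big[\frac{\ln z_i}\ep+\Li\Big(1-\frac1{z_i}\Big)\Big]\bigg\}.
 \label{eq:virt}
\end{equation}
In the sum of Eqs.\ (\ref{eq:soft})--(\ref{eq:virt}) all poles cancel, because
$B_i=2C_i-C_{12}$. The finite part is Eq.\ (\ref{eq:V}), which completes the
derivation.

\section{Photon-hadron correlations at RHIC}
\label{sec:3}

Without isolation, all channels of Eq.\ (\ref{eq:fact}) contribute. Three of them
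produce the photon perturbatively. For a parent quark, Ref.\ \cite{CG} gives in units
of $e_q^2C_F$
\[
 E_q=\frac{1+z_q^2}{z_\gamma z_g},\qquad E_\gamma=E_g=0,\qquad
 \rho=(z_q-z_\gamma z_g)\Big(\frac1{\zb_\gamma^2}+\frac1{\zb_g^2}\Big),
\]
where $z_\gamma+z_q+z_g=1$. Eq.\ (\ref{eq:main}) becomes
\begin{align}
 K^{(1)}_{q\to\gamma q}&=e_q^2C_F\bigg\{U-f\Big(\frac{z_\gamma}{\zb_g}\Big)\frac{f(z_g)L+z_g}{\zb_g}
 \nonumber\\
 &\hspace{1.8cm}+\delta(z_g)\Big[2f(z_\gamma)\Big(\Li\Big(-\frac{z_\gamma}{z_q}\Big)-L_s\ln z_q\Big)-1\Big]\bigg\},
 \label{eq:Kqq}\\
 K^{(1)}_{q\to\gamma g}&=e_q^2C_F\bigg\{U+f(z_g)\Big[f\Big(\frac{z_\gamma}{\zb_g}\Big)\frac L{\zb_g}
 +\frac{z_\gamma}{\zb_g^2}\Big]\bigg\},
\end{align}
with the common part
\begin{equation}
 U=f(z_\gamma)\Big[f\Big(\frac{z_g}{\zb_\gamma}\Big)\frac L{\zb_\gamma}+\frac{z_g}{\zb_\gamma^2}\Big]
 -2E_q\ln\frac{\zb_\gamma\zb_g}{z_q}+\rho .
\end{equation}
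The $1/z_g$ poles cancel in Eq.\ (\ref{eq:Kqq}). This kernel has no plus
distributions, because the photon carries no colour and $C_{12}=0$. For a parent gluon
we obtain
\begin{align}
 K^{(1)}_{g\to\gamma q}=e_q^2T_R\bigg\{&w(z_2)\Big[f\Big(\frac{z_1}{\zb_2}\Big)\frac L{\zb_2}+\frac{z_1}{\zb_2^2}\Big]
 -f\Big(\frac{z_1}{\zb_3}\Big)\Big[w(z_3)\frac L{\zb_3}+2z_3\Big]-2\nonumber\\
 &-\frac{4(z_1+z_2^2+z_3^2)}{z_1}\ln\frac{\zb_2\zb_3}{z_1}
 +\frac{z_3-z_1z_2}{\zb_2^2}+\frac{z_2-z_1z_3}{\zb_3^2}\bigg\}.
 \label{eq:Kg}
\end{align}
Antiquarks have the same kernels as quarks.

\medskip\noindent{\em Checks.}
Momentum conservation provides a test, in the spirit of the sum rules for energy
correlators \cite{DMZ,LZ}. Let $\Omega_a(N)$ be the $N$-th moment of the photon
spectrum from parton $a$, weighted with the total momentum fraction within an angle
$\theta$ of the photon. Owing to this weight, at fixed $\theta p_\gamma$ it evolves
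like $D_{\gamma/a}(N+1)$. The weight is one minus the fraction outside the cone.
Integrating the LO term from $\theta$ to infinity and subtracting the pole gives
\begin{align}
 \Omega_a(N)=D_{\gamma/a}(N)+\sum_{b,c}a_b\int dz\,d\xi\,(z\xi)^{N-1}\zb
 \Big[P_{a\to bc}\ln\frac{\zb^2\theta^2p_\gamma^2}{\xi^2\mu^2}+P'_{a\to bc}\Big]D_{\gamma/b}(\xi).
\end{align}
At the next order, the $\ln\theta^2$ derivative of the pointlike term is the moment of
$\sum_cz_2K^{(1)}_{a\to\gamma c}$. The ${\cal O}(\alpha\alpha_s)$ part of the evolution
equation therefore requires, for $z_1=x$, $\bar x=1-x$ and $\mu=\theta p_\gamma$,
\begin{equation}
 \bar xP^{(1)}_{\gamma a}(x)=\sum_c\int_0^{\bar x}\!dz_2\,z_2\Big[K^{(1)}_{a\to\gamma c}
 -2R_2\ln\frac{z_2\zb_2}x-R_2^{\rm out}+2R_3\ln\frac{z_2}{\zb_3}+R_3^{\rm in}\Big].
\end{equation}
In the last two terms, $P_{\rm out}$ includes its usual plus prescription and endpoint
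term. When the two assignments of the labels 2 and 3 are added, a factor $\bar x$
cancels. Integrating Eqs.\ (\ref{eq:Kqq})--(\ref{eq:Kg}), we find
\begin{align}
 \frac{P^{(1)}_{\gamma q}}{e_q^2C_F}&=-\frac12+\frac{9x}2+\Big(\frac x2-8\Big)\ln x+2x\ln\bar x
 +\Big(1-\frac x2\Big)\ln^2x\nonumber\\
 &\quad+\Big[\ln^2\bar x+4\ln x\ln\bar x+8\Li(\bar x)-\frac{4\pi^2}3\Big]f(x),\\
 \frac{P^{(1)}_{\gamma g}}{T_R\sum_qe_q^2}&=-4+12x-\frac{164x^2}9+\frac{92}{9x}\nonumber\\
 &\quad+\Big(10+14x+\frac{16x^2}3+\frac{16}{3x}\Big)\ln x+2(1+x)\ln^2x .
\end{align}
These are the known two-loop timelike photon splitting functions \cite{CFP,GRV}, which
did not enter our derivation.

We have applied the same test to two QCD channels, where the running coupling adds a
term. For $q\to q'$ it yields the two-loop pure-singlet kernel \cite{CFP}, which checks
the integral containing $t_{ij,k}^2$. For $q\to q$ at $x\to1$ it yields the cusp
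coefficient $(\frac{67}{18}-\frac{\pi^2}6)C_A-\frac{10}9T_Rn_f$, which checks the
$C_{12}$ term in Eq.\ (\ref{eq:V}).

\medskip\noindent{\em Azimuthal distribution.}
Let both particles lie in a narrow central window $|\eta|<\eta_0$, over which
$\sigma_a$ is constant. Then
\begin{equation}
 \frac{d\sigma}{dp_\gamma\,dp_h\,d\Delta\phi}=\int_{-2\eta_0}^{2\eta_0}d\Delta\eta\,
 (2\eta_0-|\Delta\eta|)\,\frac{G(\theta)}{\pi\theta^2}
 \ \longrightarrow\ \frac{2\eta_0}{|\Delta\phi|}\,G(2|\Delta\phi|).
 \label{eq:phi}
\end{equation}
The limit applies for $|\Delta\phi|\ll\eta_0$. To obtain it, set
$\theta=|\Delta\phi|/\cos\psi$ and note that $-\ln\cos\psi$ averages to $\ln2$. Higher
derivatives of $G$ with respect to $\ln\theta$ are beyond NLL.

Eq.\ (\ref{eq:phi}) uses the isotropy of the pair around its axis, which only a
linearly polarised parent gluon can spoil. Such a polarisation is absent in tree-level
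$2\to2$ scattering, and the gluon kernels carry a further power of $\alpha_s$. The
effect is therefore beyond our accuracy if $D_{\gamma/b}(\mu_\theta)$ is counted as
${\cal O}(\alpha)$, as is appropriate for $\mu_\theta$ of a few GeV. It drops out of
$G$ in any case, so that $G$ is also NLL accurate if one counts
$D_{\gamma/b}\sim\alpha/\alpha_s$.

Replacing $D_{\gamma/b}$ by $D_{\pi^0/b}$ gives the $\pi^0$-hadron correlation, from
which the decay-photon background is determined. For the PHENIX thresholds of 5 and 3
GeV used in Ref.\ \cite{Klasen}, the relative transverse momentum
$\theta p_\gamma p_h/(p_\gamma+p_h)$ is only about $1.9\,\theta$ GeV. The perturbative
window is then narrow, but it widens in proportion to the transverse momenta.

\section{Photon-jet correlations at the LHC}
\label{sec:4}

At the LHC, photons are usually isolated in a cone of radius $R_{\rm iso}$, and hadrons
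are clustered into jets of radius $R_{\rm jet}$. For
$R_{\rm iso},R_{\rm jet}\ll\theta\ll1$, both procedures act at smaller angles than the
splitting and change only the last two factors in Eq.\ (\ref{eq:fact}). The function
$D_{h/c}$ is replaced by the semi-inclusive jet function \cite{Jet}, and $D_{\gamma/b}$
by the cone fragmentation function \cite{Cone}. If the photon must carry a fraction
$\xi>\xi_c$ of the momentum in its cone, the latter is at lowest order
\begin{equation}
 D^{\rm iso}_{\gamma/q}=\Theta(\xi-\xi_c)D_{\gamma/q}-\Theta(\xi_c-\xi)\frac{\alpha e_q^2}{2\pi}
 \Big[f(\xi)\ln\frac{(1-\xi)^2R_{\rm iso}^2p_\gamma^2}{\mu^2}+\xi\Big].
\end{equation}
At fixed observed momenta, both functions obey the same evolution equations as
fragmentation functions. The counterterms (\ref{eq:ct}), and hence the kernels, are
unchanged. Eqs.\ (\ref{eq:fact}) and (\ref{eq:resum}) then add the NLL resummation of
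$\ln\theta$ to the fixed-order results of Ref.\ \cite{NNLO}, up to powers of
$R_{\rm iso}/\theta$ and $R_{\rm jet}/\theta$. In pPb collisions, the nuclear parton
densities enter only through $\sigma_a$.

\section{Conclusions}
\label{sec:5}

We have raised the accuracy of the near-side photon-hadron correlation from LO with a
parton shower to NLO+NLL. The new ingredient is Eq.\ (\ref{eq:main}), which gives the
NLO kernel for two identified particles at a fixed small angle in every channel. All
other ingredients are those of single-inclusive production.

The result rests on standard timelike collinear factorisation and holds at leading
power in the angle. It does not change the existing predictions for the away side or
the reach in the nuclear momentum fraction. We have not evaluated it numerically, and a
comparison with data will require matching to the non-singular terms at larger angles.

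\end{document}
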